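\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Consistent simulation-extrapolation with an unknown extrapolant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariates are often measured with error, and simulation-extrapolation (SIMEX) is a standard correction because it only requires rerunning an existing estimator on noisier data. Its last step extrapolates a curve whose form is almost never known, and for this reason the method has been regarded since its introduction as only approximately consistent. We construct a single extrapolation rule that is consistent, at any fixed Gaussian error variance, for a large class of estimators including logistic and spline regression. The rule compares two extrapolations of different orders. When the estimating function is entire, the resulting estimator is root-$n$ consistent and asymptotically normal. In the other cases we derive rates of convergence and show that no estimator can improve them in general, apart from an arbitrarily slowly growing factor that is absent when one tuning constant is large enough. For the best-fitting logistic coefficients, the optimal error is $\exp\{-\Theta(\sqrt{\log n})\}$.
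\end{abstract}

\section{Introduction}\label{intro}

Regression methods usually treat the covariates as exactly known. Many covariates are not. Blood pressure, dietary intake and radiation dose are all recorded with substantial error, and an analysis that ignores this error, called naive, is inconsistent in general. Carroll et al.\ (2006) give a broad account of the available corrections.

One of the most widely used corrections is SIMEX, due to Cook and Stefanski (1994). The analyst adds simulated error to the data, recomputes the estimator at several noise levels, and extrapolates the resulting curve back to the level at which there is no error. The method needs no model for the true covariates, and it uses the estimator as a black box.

The difficulty lies in the extrapolant. Stefanski and Cook (1995) related the method to the jackknife and identified exact extrapolants in special cases. Carroll et al.\ (1996) proved asymptotic normality with a parametric extrapolant, which is centred at the right value when that extrapolant is correct. In practice a quadratic or a simple rational function is fitted, and the bias that remains does not vanish as the sample grows. Carroll et al.\ (1999) and Staudenmayer and Ruppert (2004) extended the method to nonparametric regression, where the same limitation appears. Recent work still names the correct choice of extrapolant as the condition on which SIMEX depends (Shaw and Shepherd, 2026). We are not aware of any result showing that the simulated curve can be extrapolated consistently when its form is unknown and the error variance is fixed.

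Other corrections reach consistency by working with the estimating function itself. Corrected scores (Stefanski, 1989; Nakamura, 1990) give root-$n$ estimators when that function is entire, and Novick and Stefanski (2002) compute them by evaluating it at complex arguments. This excludes logistic regression and splines. Conditional scores (Stefanski and Carroll, 1987) cover logistic regression if the model is correctly specified. Deconvolution applies more widely, at slower rates (Carroll and Hall, 1988; Fan, 1991; Butucea and Taupin, 2008). None of these methods tells us whether the SIMEX curve alone is enough.

A related problem arises in survival analysis. A cure rate is the limit of a curve that can only be seen up to the end of follow-up. Xie et al.\ (2023), building on Escobar-Bach et al.\ (2022), read this curve at three equally spaced points and extrapolate it by differences. Their formula, which is that of Aitken (1926), is exact for a constant plus a geometric sequence. They then test for sufficient follow-up, in the manner of Hausman (1978), through the gap between an estimator that needs this assumption and one that does not. Our extrapolant has a similar form, a constant plus a growing number of geometric terms, fitted by differences. Following their test, our statistic is the gap between a high-order extrapolation, which is valid only for sufficiently smooth estimating functions, and a low-order one, which does not need this smoothness.

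In this article we show that the resulting rule makes SIMEX consistent with no knowledge of the extrapolant. The same rule recovers the root-$n$ estimator of Novick and Stefanski (2002) for entire estimating functions, although it only evaluates the black box on real data. We also give rates of convergence with matching lower bounds. Some of our tools are classical: continuation through thin domains goes back to Mittag-Leffler and Lindel\"of (see Hardy, 1949), and the use of exponential weights for heat semigroups to Davies (1989). Demanet and Townsend (2019) and Trefethen (2020) study noisy continuation to points inside a known domain of analyticity. Here the domain is unknown, because the estimator is nonlinear, and the target is typically a singular point on its boundary.

Section~\ref{proc} defines the procedure, and Section~\ref{theory} contains the asymptotic results. Section~\ref{examples} applies them to several regression methods. Section~\ref{concl} discusses limitations and open questions. All proofs are collected in the Appendix.

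\section{Extrapolation procedure}\label{proc}

Let $X\in\mathbb{R}^d$ be the true covariate, and let $Y$ collect the response and any other variables. We observe $n$ independent copies $(Y_i,W_i)$ of $(Y,W)$, where
\[
W=X+U,\qquad U\sim N(0,\Sigma)\ \text{independent of }(Y,X).
\]
The matrix $\Sigma$ is known and does not depend on $n$. It may be singular, so that some coordinates are free of error.

We are given an estimator that would be used if $X$ were observed. Let $\theta(t)\in\mathbb{R}^p$ be its limit when it is applied to copies of $(Y,X+\sqrt t\,U)$. The target is $\theta_0=\theta(0)$, whereas the naive estimator converges to $\theta(1)$. No regression model is assumed to be correct. In the main examples the estimator solves an equation $\sum_i\psi(Y_i,X_i;\theta)=0$, and then
\begin{equation}\label{Psi}
\Psi\{t,\theta(t)\}=0,\qquad \Psi(t,\theta)=\E\,\psi(Y,X+\sqrt t\,U;\theta).
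\end{equation}

For the simulation step, fix an integer $B\ge1$ and draw independent $U_{ib}\sim N(0,\Sigma)$ for $i\le n$ and $b\le B$. For $\lambda\in[0,1]$, let $\hat\theta(\lambda)$ be the given estimator computed on the $2nB$ stacked observations $(Y_i,W_i\pm\sqrt\lambda\,U_{ib})$. It estimates $\theta(1+\lambda)$.

For the extrapolation step, take $Q\ge2$, put $\rho=1/\log(1+Q)<1$, and define
\begin{equation}\label{map}
t_Q(z)=\rho\log\{1+Q(1-z)\}.
\end{equation}
The point $z=0$ corresponds to the observed noise level $t=1$, and $z=1$ to the target $t=0$. A polynomial in $z$ is a constant plus a combination of $e^{t/\rho},e^{2t/\rho},\ldots$ For an order $k\ge1$, we read the curve at the equally spaced points
\[
z_j=-\frac{j}{32k},\qquad \lambda_j=t_Q(z_j)-1\in[0,\rho/8],\qquad j=0,\ldots,4k-1.
\]
Let $\Delta^m$ be the $m$th forward difference of the sequence $\hat\theta(\lambda_j)$ at $j=0$. The polynomial that takes the value $\hat\theta(\lambda_j)$ at $z_j$ is
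\[
P(z)=\sum_{m=0}^{4k-1}\binom{-32kz}{m}\Delta^m=\sum_{m=0}^{4k-1}c_mz^m,
\]
and the extrapolated estimator of order $k$ is
\begin{equation}\label{extr}
\tilde\theta_k=\sum_{m=0}^{2k-1}\min(1,\,2-m/k)\,c_m .
\end{equation}
The term $c_0$ is the naive estimator, and the remaining terms form the correction.

An order proportional to $\log n$, with a small constant, keeps the sampling noise under control. A much higher order is better when the estimating function is entire, since the noise is then itself an analytic function of $\lambda$. The data decide between the two in the following steps.

\begin{enumerate}
\item[(1)] Set $k_n=\lceil(\log n)/40\rceil$, $K_n=\lceil(\log n)^2\rceil$ and $\varepsilon_n=\exp\{-(\log n)^{3/4}\}$, and choose $Q=Q_n$. A choice that does not depend on the model is $Q_n=\max(2,\log\log n)$.
\item[(2)] Compute $\hat\theta(\lambda)$ at the nodes of both orders, always with the same $U_{ib}$.
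\item[(3)] Compute the statistic $T_n=\tilde\theta_{K_n}-\tilde\theta_{k_n}$.
\item[(4)] Report $\theta_n^*=\tilde\theta_{K_n}$ if $|T_n|\le\varepsilon_n$, and $\theta_n^*=\tilde\theta_{k_n}$ otherwise.
\end{enumerate}

\section{Asymptotic theory}\label{theory}

We write $\Ball(\vartheta,r)$ for the closed ball in $\mathbb{C}^p$, and we consider the convex parabolic regions
\[
\Omega_\rho=\{t\in\mathbb{C}:0\le\Re t\le1+\rho,\ (\Im t)^2\le2\rho\Re t\},
\]
which shrink to $[0,1]$ as $\rho\to0$. A function on a convex set is called \emph{regular} if it is continuous, and holomorphic in the interior. A regular function $f$ of $t$ is called \emph{$\gamma$-H\"older} with constant $M\geq1$ if, for $m=\lceil\gamma\rceil-1$, its derivatives of order at most $m$ are bounded by $M$ and $|f^{(m)}(t)-f^{(m)}(t')|\le M|t-t'|^{\gamma-m}$. It is called \emph{Gevrey} with constant $M$ if $|f^{(j)}|\le M^{j+1}(j!)^2$ for all $j\ge0$. Our first result rests on three assumptions.

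\begin{enumerate}
\item[1.] $\sup_{\lambda\in[0,1]}\Prob\{|\hat\theta(\lambda)-\theta(1+\lambda)|>n^{-9/20}\}=o\{(\log n)^{-2}\}$.
\item[2.] For some $\rho_0\in(0,1]$, the curve $\theta$ extends to a regular function on $\Omega_{\rho_0}$.
\item[3.] For all large $n$, $2\le Q_n\le(\log n)^{1/5}$ and $1/\log(1+Q_n)\le\rho_0$.
\end{enumerate}

Assumption~1 is a weak form of root-$n$ consistency for the naive limits. It holds, for instance, if the mean squared error is $O(1/n)$ uniformly in $\lambda$. Assumption~2 imposes no parametric form and allows a singularity at $t=0$. Assumption~3 holds for every $\rho_0$ if $Q_n\to\infty$ slowly, and it holds for every sufficiently large constant $Q$.

\begin{theorem}\label{main}
Under Assumptions 1--3, $\theta_n^*\to\theta_0$ in probability. Moreover, with probability tending to one,
\begin{enumerate}
\item[(i)] $|\theta^*_n-\theta_0|\le C(Q_n/\log n)^\gamma$ if $\theta$ is $\gamma$-H\"older on $\Omega_{\rho_0}$;
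\item[(ii)] $|\theta^*_n-\theta_0|\le\exp\{-c\,(\log n/Q_n)^{1/2}\}$ if $\theta$ is Gevrey on $\Omega_{\rho_0}$.
\end{enumerate}
The constants $C,c>0$ depend only on $p$, $\gamma$ and $M$. Both bounds are uniform over any family of distributions that satisfies Assumption~1 uniformly and has common constants $\rho_0$ and $M$.
\end{theorem}

The procedure does not use $\gamma$ or $M$. Theorem~\ref{main} also holds when $\hat\theta(\lambda)$ is the usual average of separately computed estimates, since its proof uses the readings only through Assumption~1.

Some condition like Assumption~2 is necessary. Take $\mathrm{var}(X)=\Sigma=1$ and the thresholded correlation $\{\mathrm{corr}(X,Y)-1/2\}_+$. If the correlation is $0$ or $0.6$, all readings $\hat\theta(\lambda)$ vanish with probability tending to one, because $0.6/\sqrt2<1/2$. The targets are $0$ and $0.1$, so no extrapolant is consistent in both cases.

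We next show that Assumption~2 follows from conditions on the equation that defines $\theta(t)$. Put $J(t)=\partial_\theta\Psi\{t,\theta(t)\}$.

\begin{enumerate}
\item[4.] The curve $\theta$ is continuous and satisfies $\Psi\{t,\theta(t)\}=0$ on $[0,2]$, and $J(t)$ is invertible for $t\in[0,1]$.
\item[5.] For some $r\in(0,1]$ and every $t_0\in[0,1]$, $\Psi$ extends to a regular function on $\{t\in\Omega_r:|t-t_0|\le r\}\times\Ball\{\theta(t_0),r\}$.
\end{enumerate}

\begin{theorem}\label{zest}
Assumptions 4 and 5 imply Assumption~2. If the extensions of $\Psi$ are $\gamma$-H\"older, or Gevrey, in $t$ with a constant that does not depend on $\theta$, then the curve has the same property on $\Omega_{\rho_0}$.
\end{theorem}

Assumption~4 is the usual nondegeneracy condition, imposed at each noise level. Assumption~5 asks for analyticity in the parameter but, as Section~\ref{examples} shows, for no smoothness in the covariate. The next result treats the opposite case of an estimating function that is entire in the covariate. Here $U'$ is an independent copy of $U$.

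\begin{enumerate}
\item[6.] The function $\psi(y,x;\theta)$ is real at real arguments and holomorphic in $(x,\theta)\in\mathbb{C}^d\times\Theta$, where $\Theta$ is an open complex neighbourhood of $\{\theta(t):0\le t\le1\}$. In addition, $\E\sup|\psi(Y,X+uU+u'U';\theta)|^2<\infty$, the supremum being over $\theta\in\Theta$ and complex $|u|,|u'|\le2$.
\end{enumerate}

\begin{theorem}\label{rootn}
Suppose that $\hat\theta(\lambda)$ solves the stacked estimating equation and that Assumptions 1, 4 and 6 hold. There is $\rho_0>0$ such that, under Assumption~3 with this $\rho_0$, $\Prob(|T_n|\le\varepsilon_n)\to1$ and
\[
\sqrt n\,(\theta^*_n-\theta_0)\to N\bigl(0,\,J(0)^{-1}\Gamma J(0)^{-\top}\bigr)
\]
in distribution, where $\Gamma$ is the covariance matrix of $B^{-1}\sum_{b}\Re\psi(Y_1,W_1+\ii U_{1b};\theta_0)$.
\end{theorem}

Assumption~6 covers linear, polynomial and Poisson regression under moment conditions. The proof shows that $\theta_n^*$ is within $o_P(n^{-1/2})$ of the Monte Carlo corrected score estimator of Novick and Stefanski (2002). The analyst does not need to know that this estimator exists, because the comparison in step~(4) selects it.

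Outside this case, slow rates cannot be avoided. The following bound applies to all estimators, including those that use the data directly.

\begin{theorem}\label{lower}
Let $d=1$, $\Sigma=1$, and let $\gamma>0$ be a non-integer. Take $\psi(x;\theta)=g(x)-\theta$ with $g(x)=\sum_{j\ge0}4^{-j\gamma}\sin(2^jx)$. The conditions of Theorem~\ref{main}(i) hold uniformly over all laws of $X$, with $\rho_0=1$. For some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\check\theta}\ \sup\ \Prob\{|\check\theta-\theta_0|\ge c(\log n)^{-\gamma}\}\ge1/2,
\]
where the infimum is over all estimators and the supremum is over all laws of $X$.
\end{theorem}

Hence the rate in Theorem~\ref{main}(i) is optimal when $Q$ is constant. A sequence $Q_n\to\infty$ loses the factor $Q_n^\gamma$, which may grow as slowly as we wish. The lower bound corresponding to Theorem~\ref{main}(ii) is given in Theorem~\ref{logit}.

\section{Examples}\label{examples}

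\subsection{Splines and categorized covariates}

SIMEX is often applied to spline fits and to covariates that have been cut into categories. These estimating functions are not analytic in $x$ and may be discontinuous. A square integrable density with exponential tails is then enough. Below, $H^s$ is the $L^2$-Sobolev space and $|x|_1=\sum_l|x_l|$.

\begin{proposition}\label{rough}
Let $\Sigma$ be positive definite and let $X$ have a conditional density $f(x\mid Y)$. Let $\psi$ be holomorphic in $\theta$ on an open complex neighbourhood $\Theta$ of $\{\theta(t):0\le t\le1\}$. Suppose that, for some $b>0$ and $s\ge0$,
\[
\E\Bigl[\bigl\|e^{-b|x|_1}\sup_{\theta\in\Theta}|\psi(Y,x;\theta)|\bigr\|_{L^2}\ \max_{\sigma\in\{-1,1\}^d}\bigl\|e^{b\sigma^\top x}f(x\mid Y)\bigr\|_{H^s}\Bigr]<\infty .
\]
Then, for a continuous curve $\theta$, Assumption~5 holds. If $s>0$, the extension of $\Psi$ is $(s/2)$-H\"older in $t$, uniformly in $\theta$.
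\end{proposition}

The requirement of holomorphy is met by least squares on any fixed basis, and by logistic regression on any bounded basis. Under Assumptions 1, 3 and 4, the estimator $\theta_n^*$ is therefore consistent even when $s=0$.

\subsection{Logistic regression}

Let $Y\in\{0,1\}$, $h(u)=1/(1+e^{-u})$ and $\psi(y,x;\theta)=\{y-h(\theta^\top x)\}x$, where $x$ includes any intercept and error-free covariates. The target is the vector of best-fitting logistic coefficients.

For the lower bound we take an intercept and one covariate with error variance one. Let $P_0$ be the law under which this covariate is standard normal and the logistic model holds with intercept $0$ and slope $1$. Let $\mathcal P_\eta$ be the set of laws whose density with respect to $P_0$ lies in $[1-\eta,1+\eta]$.

\begin{theorem}\label{logit}
(i) Suppose that $\E e^{a|X|^2}<\infty$ for some $a>0$, that $\E XX^\top$ is invertible, and that the expected log-likelihood has a maximizer $\theta_0$. Then Assumptions 1 and 2 hold and the curve is Gevrey. Consequently, under Assumption~3, $|\theta_n^*-\theta_0|\le\exp\{-c(\log n/Q_n)^{1/2}\}$ with probability tending to one.

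(ii) For small $\eta>0$, this bound holds uniformly over $\mathcal P_\eta$, and for some $C>0$,
\[
\liminf_{n\to\infty}\ \inf_{\check\theta}\ \sup_{\mathcal P_\eta}\ \Prob\bigl\{|\check\theta-\theta_0|\ge e^{-C\sqrt{\log n}}\bigr\}\ge1/2 .
\]
\end{theorem}

Part~(i) holds in every dimension and allows discrete covariates. By part~(ii), SIMEX with a large constant $Q$ is minimax optimal up to the constant in the exponent. The lower bound uses laws for which the logistic model is slightly misspecified, so it does not conflict with the root-$n$ rate of conditional scores.

\subsection{Cox regression}

Let $\delta$ be the event indicator, and suppose that the covariates are bounded and do not depend on time. The population partial likelihood score satisfies
\[
\Psi(t,\theta)=\Psi(0,\theta)-t\,\Prob(\delta=1)\,\Sigma\theta,
\]
because the error multiplies every risk set average of $e^{\theta^\top X}$ by $e^{t\theta^\top\Sigma\theta/2}$; see Kong and Gu (1999). These averages do not vanish when $\Im\theta$ is small, so Assumption~5 holds. If $\theta_0$ exists and the information matrix is positive definite, Assumption~4 follows from concavity. Theorems~\ref{main} and~\ref{zest} then give consistency under Assumptions 1 and 3.

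\section{Concluding remarks}\label{concl}

We have shown that SIMEX does not need a correctly specified extrapolant. One rule, which sees only the simulated curve, is consistent for nondegenerate estimating equations that are analytic in the parameter in the sense of Assumption~5. It is root-$n$ consistent for entire estimating functions, and it reaches the optimal rates of Theorems~\ref{lower} and~\ref{logit} when $Q$ is a large enough constant.

The results are asymptotic, and we have not carried out a numerical study. The constants in step~(1) were chosen to keep the proofs short and are too conservative for realistic sample sizes. The high-order extrapolation also requires the readings to be computed to $O\{(\log n)^2\}$ digits. A practical choice of the orders, for example by bootstrapping $T_n$, is thus the first question left open. A second is whether a data-driven $Q$ can remove the slowly growing factor from the model-free rates. A third is the extension to errors that are not Gaussian or whose variance is estimated.

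\section*{Appendix}

Below, $C$ and $c$ denote positive constants that may change from line to line. Vector-valued functions are treated coordinatewise. For a function $f$, let $\mathcal E_kf$ be the value of \eqref{extr} computed from the readings $f(z_j)$. If $f$ is regular on the closed unit disc, let $\|f\|$ be its supremum norm and $E_k(f)$ its distance, in this norm, from the polynomials of degree at most $k$.

\begin{lemma}\label{L1}
(a) $|\mathcal E_kf|\le e^{16k}\max_j|f(z_j)|$. (b) If $f$ is regular on the closed unit disc, then $|\mathcal E_kf-f(1)|\le5E_k(f)$.
\end{lemma}

\begin{proof}
(a) Put $N=4k-1$. Since $|z_j|\le1/8$, the coefficients of the $j$th Lagrange polynomial have absolute sum at most $(9/8)^N(32k)^N/\{j!(N-j)!\}$. Summing over $j$ gives
\[
(72k)^N/N!=18^N(N+1)^{N+1}/(N+1)!\le(18e)^{4k}\le e^{16k}.
\]
The weights in \eqref{extr} lie in $[0,1]$, which proves (a).

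(b) Write $f(z)=\sum a_mz^m$ and $w(z)=\prod_j(z-z_j)$. For $|z|=1/8$, Hermite's formula gives
\[
|f(z)-P(z)|=\Bigl|\frac1{2\pi\ii}\oint_{|\zeta|=1}\frac{w(z)f(\zeta)}{w(\zeta)(\zeta-z)}\,d\zeta\Bigr|\le\frac87\Bigl(\frac27\Bigr)^{4k}\|f\|.
\]
By Cauchy's inequality,
\[
\sum_{m<2k}|a_m-c_m|\le\frac{64^k}{7}\cdot\frac87\Bigl(\frac27\Bigr)^{4k}\|f\|\le\|f\|.
\]
Next, $\sum_{m<2k}\min(1,2-m/k)a_m=2\sigma_{2k}-\sigma_k$, where $\sigma_l=\sum_{m<l}(1-m/l)a_m$ is a Fej\'er mean and so $|\sigma_l|\le\|f\|$. Hence $|\mathcal E_kf|\le4\|f\|$. Finally, $\mathcal E_kR=R(1)$ for every polynomial $R$ of degree at most $k$. Applying the bound to $f-R$ proves (b).
\end{proof}

\begin{lemma}\label{L2}
The map $t_Q$ sends the closed unit disc into $\Omega_\rho$. It sends the disc $|z|\le1+1/(2Q)$ to within distance $2\rho$ of $[0,1]$.
\end{lemma}

\begin{proof}
Put $\zeta=1+Q(1-z)$ and $y=\arg\zeta$. On the larger disc, $\Re\zeta\ge1/2$ and $|\zeta|\le2(1+Q)$. Thus $|\Im t_Q|\le\pi\rho/2$ and $-\rho\log2\le\Re t_Q\le1+\rho\log2$, which gives the second claim. On the unit disc, $\Re\zeta\ge1$, so $|\zeta|\ge1/\cos y\ge e^{y^2/2}$. Therefore $\Re t_Q\ge\rho y^2/2=(\Im t_Q)^2/(2\rho)$.
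\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=k_n$ and $f=\theta\circ t_Q$. By Lemma~\ref{L2}, $f$ is regular on the closed unit disc, and $f(1)=\theta_0$. By Assumption~1 and a union bound, with probability tending to one, all $O\{(\log n)^2\}$ readings are within $n^{-9/20}$ of their limits. We always have $|\theta_n^*-\tilde\theta_k|\le\varepsilon_n$. On this event Lemma~\ref{L1} gives
\[
|\theta_n^*-\theta_0|\le C E_k(f)+Cn^{-1/20}+\varepsilon_n .
\]
The last two terms are of smaller order than the bounds in (i) and (ii), so it remains to bound $E_k(f)$.

Write $f(z)=F\{Q(1-z)\}$ with $F=\theta\circ\tau$ and $\tau(\zeta)=\rho\log(1+\zeta)$. The function $F$ is defined on the disc $|\zeta-Q|\le Q$, where $|\tau^{(j)}|\le(j-1)!$ for all $j\geq1$. We use Jackson's theorems (Zygmund, 1959, Chapter~III): $E_k(f)$ is at most $C$ times the modulus of continuity of $f$ at $1/k$, and at most $C_\gamma M'k^{-\gamma}$ if $f$ is $\gamma$-H\"older with constant $M'$. They are stated for trigonometric polynomials. They apply here because the de la Vall\'ee Poussin means of $f$ are near-best trigonometric approximations and are polynomials in $z$.

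The modulus of continuity of $f$ at $1/k$ is at most that of $\theta$ at $Q/k$, and $Q/k\to0$. This proves consistency. If $\theta$ is $\gamma$-H\"older, then so is $F$, with a constant that does not depend on $Q$. Hence $f$ has constant $CQ^\gamma$, and (i) follows.

For (ii), fix $N\ge2$ and an interior point $\zeta_0$. Let $\theta_N$ be the Taylor polynomial of degree $N$ of $\theta$ at $\tau(\zeta_0)$. Its $j$th coefficient is at most $M(MN)^j$, so $|\theta_N|\le2M$ within distance $1/(2MN)$ of $\tau(\zeta_0)$. Since $|\tau'|\le2$ for $\Re\zeta\ge-1/2$, we obtain $|\theta_N\circ\tau|\le2M$ for $|\zeta-\zeta_0|\le1/(4MN)$. The functions $\theta_N\circ\tau$ and $F$ have the same $N$th derivative at $\zeta_0$. Cauchy's inequality therefore yields
\[
|F^{(N)}|\le2M(4MN^2)^N,\qquad |f^{(N)}|\le2M(4MQN^2)^N .
\]
The Taylor coefficients of $f$ thus satisfy $|a_m|\le2M(8MQN^2/m)^N$ for $m\ge2N$. With $N=\lfloor\{k/(8eMQ)\}^{1/2}\rfloor$, we get $E_k(f)\le\sum_{m>k}|a_m|\le2Mke^{-N}$. By Assumption~3, $N/\log k\to\infty$, and (ii) follows.
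\end{proof}

\begin{lemma}\label{L3}
Let $G_0:\Ball(\vartheta,r)\to\mathbb{C}^p$ be regular, with $G_0(\vartheta)=0$, $|G_0|\le M$ and $|\partial G_0(\vartheta)^{-1}|\le M$. There are $r',\eta,C>0$, depending only on $p,r,M$, with the following properties. Every regular $G$ with $\sup|G-G_0|\le\eta$ has exactly one zero $\xi(G)$ in $\Ball(\vartheta,r')$, and this zero lies in $\Ball(\vartheta,r'/2)$. We have $|(\partial G)^{-1}|\le C$ on $\Ball(\vartheta,r')$, and $|\xi(G)-\xi(G')|\le C\sup|G-G'|$ for any two such maps. If $G$ depends holomorphically on a parameter, so does $\xi(G)$.
\end{lemma}

\begin{proof}
Put $J=\partial G_0(\vartheta)$. By Cauchy's inequality we can choose $r'$, and then $\eta$, so that $|I-J^{-1}\partial G|\le1/2$ on $\Ball(\vartheta,r')$ and $|J^{-1}G(\vartheta)|\le r'/4$. The map $x\mapsto x-J^{-1}G(x)$ is then a contraction of $\Ball(\vartheta,r')$ with factor $1/2$. This gives existence, uniqueness and the bounds. The iterates started at $\vartheta$ are holomorphic in the parameter and converge uniformly.
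\end{proof}

\begin{lemma}\label{L4}
Let $S\subset\mathbb{C}$ be compact and convex with nonempty interior, and let $t_0\in S$. Let $G$ be regular on $S\times\Ball(\vartheta,r)$, with $G(t_0,\vartheta)=0$ and $\partial_\theta G(t_0,\vartheta)$ invertible. For $t\in S$ near $t_0$, the zero $\xi(t)$ of $G(t,\cdot)$ near $\vartheta$ is a regular function of $t$. If $G$ is $\gamma$-H\"older, or Gevrey, in $t$ uniformly in its second argument, then so is $\xi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L3} with $G_0=G(t_0,\cdot)$, and keep only those $t$ for which $\sup|G(t,\cdot)-G_0|\le\eta/2$. This gives regularity, and the H\"older property for $\gamma\le1$. For $\gamma>1$, we have
\[
\xi'(t)=H\{t,\xi(t)\},\qquad H=-(\partial_\theta G)^{-1}\partial_tG .
\]
The function $H$ is holomorphic in its second argument. By Cauchy's formula, $H$ and its derivatives in that argument are $(\gamma-1)$-H\"older in $t$. Starting from the Lipschitz property of $\xi$, each use of this identity gains one derivative, until order $\gamma$ is reached.

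In the Gevrey case, fix an interior point $t$ and $N\ge1$. Let $G_N(u,\cdot)$ be the Taylor polynomial of degree $N$ of $u\mapsto G(t+u,\cdot)$. For $|u|\le c/N$ with $c$ small,
\[
\sup|G_N(u,\cdot)-G(t,\cdot)|\le M\sum_{j=1}^N(MN|u|)^j\le\eta/2 .
\]
By Lemma~\ref{L3}, the zero $\xi_N(u)$ of $G_N(u,\cdot)$ is holomorphic and bounded on this disc, and $\xi_N(u)-\xi(t+u)=O(|u|^{N+1})$ as $u\to0$. Hence
\[
|\xi^{(N)}(t)|=|\xi_N^{(N)}(0)|\le C\,N!\,(N/c)^N\le C^{N+1}(N!)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zest}]
For each $t_0\in[0,1]$, Lemma~\ref{L4} gives a regular solution of $\Psi=0$ on the intersection of $\Omega_r$ with an open disc centred at $t_0$. By continuity of $\theta$ and uniqueness in Lemma~\ref{L3}, this solution equals $\theta$ at real points.

Finitely many of the discs cover $[0,1]$, and they cover $\Omega_{\rho_0}$ when $\rho_0$ is small. If two of them meet within $\Omega_{\rho_0}$, their common part is convex, relatively open and symmetric about the real axis. It therefore contains a real interval, and the two solutions agree on the common part by the identity theorem. The local solutions thus define a regular extension to $\Omega_{\rho_0}$. The smoothness bounds of Lemma~\ref{L4} pass to this compact convex set.
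\end{proof}

\begin{proof}[Proof of Theorem~\ref{rootn}]
Define
\[
\Psi_n(t,\theta)=\frac1{2nB}\sum_{i=1}^n\sum_{b=1}^B\sum_{\pm}\psi\bigl(Y_i,W_i\pm\sqrt{t-1}\,U_{ib};\theta\bigr).
\]
This expression is even in $\sqrt{t-1}$, so it is holomorphic in $(t,\theta)$. By Assumption~6, its expectation is holomorphic for $|t-1|<4$. In the same way, the symmetry of $U$ shows that $\Psi$ is holomorphic for $|t|<4$. The two functions agree for real $t\in[1,4)$, and hence $\E\Psi_n=\Psi$ on a complex neighbourhood of $[0,1]$.

By the local argument of the preceding proof, with discs in place of their intersections with $\Omega_r$, we can choose $\rho_0$ and $r$ with the following property. The curve $\theta$ is holomorphic near $D=\{t:\mathrm{dist}(t,[0,1])\le2\rho_0\}$, and for $t\in D$ the matrix $J(t)$ is invertible and $\Ball\{\theta(t),r\}\subset\Theta$. The uniform law of large numbers shows that $\Psi_n\to\Psi$ in probability, uniformly over $t\in D$ and these balls.

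We apply Lemma~\ref{L3} at each $t\in D$, with constants that do not depend on $t$. With probability tending to one, $\Psi_n(t,\cdot)$ has a unique zero $\theta_n(t)$ within a fixed distance of $\theta(t)$. The function $\theta_n$ is regular on $D$ and converges uniformly to $\theta$. By Assumption~1 and uniqueness, $\hat\theta(\lambda_j)=\theta_n(1+\lambda_j)$ at the nodes of both orders, again with probability tending to one.

On this event, Lemma~\ref{L2} shows that $\theta_n\circ t_Q$ is regular and bounded by a fixed constant on the disc of radius $R=1+1/(2Q)$. Its $m$th Taylor coefficient is at most $CR^{-m}$. Lemma~\ref{L1}(b) then gives, for $k\in\{k_n,K_n\}$,
\[
|\tilde\theta_k-\theta_n(0)|\le CQR^{-k}\le CQe^{-k/(4Q)} .
\]
Since $Q\le(\log n)^{1/5}$, the right-hand side is $o(\varepsilon_n)$ for $k=k_n$ and $o(n^{-1/2})$ for $k=K_n$. Thus $\Prob(|T_n|\le\varepsilon_n)\to1$ and $\theta_n^*=\theta_n(0)+o_P(n^{-1/2})$.

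Finally, $\partial_\theta\Psi_n(0,\cdot)$ converges uniformly near $\theta_0$ by Cauchy's inequality, so
\[
0=\Psi_n(0,\theta_0)+\{J(0)+o_P(1)\}\{\theta_n(0)-\theta_0\}.
\]
The vector $\Psi_n(0,\theta_0)$ is the average of the independent variables $B^{-1}\sum_b\Re\psi(Y_i,W_i+\ii U_{ib};\theta_0)$, which have mean $\Psi(0,\theta_0)=0$ and covariance $\Gamma$. The central limit theorem completes the proof.
\end{proof}

The lower bounds use the following identity, in which $\phi_v$ is the $N(0,v)$ density:
\begin{equation}\label{conv}
\bigl|\{\phi_v\,e^{\ii\omega\,\cdot}\}*\phi_1\bigr|=\phi_{v+1}\exp\Bigl\{-\frac{v\omega^2}{2(v+1)}\Bigr\}.
\end{equation}
It holds because a $N(0,v)$ variable has conditional variance $v/(v+1)$ given its sum with an independent standard normal variable. We also use Le Cam's two-point bound. If two laws of the sample are at total variation distance $o(1)$ and their targets differ by at least $2\Delta$, then every estimator errs by at least $\Delta$ with probability at least $1/2-o(1)$ under one of them.

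\begin{proof}[Proof of Theorem~\ref{lower}]
Assumption~1 follows from Chebyshev's inequality, since $g$ is bounded. The curve is
\[
\theta(t)=\sum_{j\geq0}4^{-j\gamma}e^{-4^jt/2}\,\E\sin(2^jX),
\]
which is regular for $\Re t\ge0$. With $m<\gamma<m+1$, its derivatives of order at most $m$ are bounded, and
\[
|\theta^{(m)}(t)-\theta^{(m)}(t')|\le C\sum_j4^{-j(\gamma-m)}\min(1,4^j|t-t'|)\le C|t-t'|^{\gamma-m}.
\]
The constants do not depend on the law of $X$.

Now let $\omega$ be a power of two with $12\log n\le\omega^2<48\log n$. Compare the densities $\phi_1(x)$ and $\phi_1(x)\{1+\sin(\omega x)\}$. By \eqref{conv}, the two laws of the sample are at distance at most $ne^{-\omega^2/4}\to0$. The targets differ by
\[
\frac12\sum_{j\geq0}4^{-j\gamma}\bigl\{e^{-(2^j-\omega)^2/2}-e^{-(2^j+\omega)^2/2}\bigr\}\ge\frac14\,\omega^{-2\gamma},
\]
because every term is nonnegative and one of them has $2^j=\omega$.
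\end{proof}

\begin{proof}[Proof of Proposition~\ref{rough}]
Split $\psi$ over the $2^d$ orthants. On the orthant with sign vector $\sigma$, put $\alpha=b\sigma$, so that $e^{-\alpha^\top x}=e^{-b|x|_1}$. Let $\psi_\sigma$ be the restriction of $e^{-\alpha^\top x}\psi$ to this orthant, and let $f_\sigma=e^{\alpha^\top x}f(x\mid Y)$. For real $t\ge0$, Plancherel's formula gives
\[
\Psi(t,\theta)=(2\pi)^{-d}\sum_\sigma\E\int\hat\psi_\sigma(-\omega;\theta)\hat f_\sigma(\omega)\,m_t(\omega)\,d\omega,
\qquad m_t(\omega)=e^{t(\alpha+\ii\omega)^\top\Sigma(\alpha+\ii\omega)/2},
\]
where $\hat f(\omega)=\int e^{\ii\omega^\top x}f(x)\,dx$. For $t\in\Omega_1\setminus\{0\}$, maximizing over $\omega$ yields
\[
\log|m_t(\omega)|\le\frac{\alpha^\top\Sigma\alpha}2\Bigl\{\Re t+\frac{(\Im t)^2}{\Re t}\Bigr\}\le2\alpha^\top\Sigma\alpha .
\]
The Cauchy--Schwarz inequality and dominated convergence show that the formula defines a regular function on $\Omega_1\times\Theta$.

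Each derivative in $t$ multiplies $m_t$ by a factor that is at most $C(1+|\omega|^2)$. Since $\Omega_1$ is convex, for $\gamma=s/2>0$ and $l=\lceil\gamma\rceil-1$ we have
\[
|\partial_t^lm_t-\partial_t^lm_{t'}|\le C(1+|\omega|^2)^l\min\{1,(1+|\omega|^2)|t-t'|\}\le C(1+|\omega|^2)^{\gamma}|t-t'|^{\gamma-l}.
\]
The factor $(1+|\omega|^2)^\gamma$ is absorbed by the $H^s$ norm of $f_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logit}]
\emph{The real curve.} The expected log-likelihood is strictly concave in $\theta$. At $t=0$ it has a maximizer, so it tends to $-\infty$ at infinity, and by Jensen's inequality it is no larger for $t>0$. The maximizer $\theta(t)$ therefore exists, is unique and is continuous on $[0,2]$, and $J(t)$ is negative definite.

Fix $\lambda\in[0,1]$. By Chebyshev's inequality, the following hold outside an event of probability $O(n^{-1/20})$, uniformly in $\lambda$. The stacked average score at $\theta(1+\lambda)$ is at most $n^{-19/40}$, its Jacobian is within $n^{-1/4}$ of $J(1+\lambda)$, and its second derivatives are bounded by a constant. The contraction argument of Lemma~\ref{L3}, applied on a real ball, gives a root within $Cn^{-19/40}$ of $\theta(1+\lambda)$. This root is unique by concavity, which proves Assumption~1.

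If $\Sigma\theta(t)=0$ for some $t$, then this vector solves \eqref{Psi} at every noise level. The curve is constant and (i) holds. From now on, we assume that $\theta(t)^\top\Sigma\theta(t)>0$ for all $t$.

\emph{A representation of $\Psi$.} Put $\mu=\theta^\top X$ and $v=t\,\theta^\top\Sigma\theta$. We use the formula $h(u)=1/2+\int_0^\infty\sin(\omega u)/\sinh(\pi\omega)\,d\omega$ and Gaussian integration by parts to obtain
\begin{equation}\label{rep}
\Psi(t,\theta)=\E\{(Y-\tfrac12)X\}-\E\int_0^\infty\frac{X\sin(\omega\mu)+t\,\Sigma\theta\,\omega\cos(\omega\mu)}{\sinh(\pi\omega)}\,e^{-v\omega^2/2}\,d\omega .
\end{equation}
For complex arguments with $\Re v>0$,
\begin{equation}\label{gauss}
\omega|\Im\mu|-\omega^2\Re v/2\le|\Im\theta|^2|X|^2/(2\Re v).
\end{equation}
Near $\{t_0,\theta(t_0)\}$ with $t_0>0$, the right-hand side is at most $a|X|^2/2$. Hence \eqref{rep} is holomorphic there, and Lemma~\ref{L4} extends $\theta$ holomorphically to a disc around $t_0$.

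\emph{The point $t=0$.} Differentiating \eqref{rep} along $\theta=\theta_0+t\xi$ at $t=0$ gives $J(0)\xi+\beta$, where $\beta$ is a real vector that does not depend on $\xi$. Put $\xi_0=-J(0)^{-1}\beta$ and $A(t,\xi)=\Psi(t,\theta_0+t\xi)$, for $\xi\in\Ball(\xi_0,1)$ and $t\in S=\{t\in\Omega_r:|t|\le r\}$. On $S$ we have $|t|^2\le3r\Re t$. Moreover, $v=t\,\theta_0^\top\Sigma\theta_0+O(|t|^2)$ and $|\Im\theta|\le C|t|$. For small $r$, it follows that $\Re v\ge c\Re t$, and that the left-hand side of \eqref{gauss} is at most $Cr|X|^2\le a|X|^2/2$.

For fixed $\omega$, $X$ and $\xi$, the integrand in \eqref{rep} is entire in $t$. Moving $t\in S$ by at most $\delta\le1$ changes $\mu$ by at most $C\delta|X|$ and $v$ by at most $C\delta$. Since $|\sin w|\le|w|e^{|\Im w|}$ and $\omega/\sinh(\pi\omega)\le Ce^{-\omega}$, the integrand is then bounded by
\[
C(1+|X|^2)\exp\bigl\{-\omega+a|X|^2/2+C\delta(\omega^2+|X|^2)\bigr\}.
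\]
We apply Cauchy's inequality with $\delta=N/(N+\omega^2+|X|^2)$, for which $N!\,\delta^{-N}\le(N+\omega^2+|X|^2)^N$. This gives, for $N\geq1$,
\begin{align*}
|\partial_t^NA(t,\xi)|&\le C^{N}\,\E\int_0^\infty(1+|X|^2)\,e^{a|X|^2/2-\omega}\,(N+\omega^2+|X|^2)^N\,d\omega\\
&\le C^{N}\{N^N+(2N)!+(N+1)!\}\le C^{N+1}(N!)^2 .
\end{align*}
Thus $A$ is regular and Gevrey in $t$. Since $A(0,\xi)=0$, the same is true of
\[
G(t,\xi)=A(t,\xi)/t=\int_0^1\partial_tA(ut,\xi)\,du,
\]
and $G(0,\xi)=J(0)(\xi-\xi_0)$. Lemma~\ref{L4} gives a Gevrey zero $\xi(t)$ of $G(t,\cdot)$ for $t\in S$ near $0$. For real $t$ this zero is real, by uniqueness and conjugation, so $\theta_0+t\xi(t)=\theta(t)$. The local extensions are joined as in the proof of Theorem~\ref{zest}, and (i) follows from Theorem~\ref{main}.

\emph{Uniformity.} The constants above depend only on $\Sigma$, $a$, upper bounds for $\E e^{a|X|^2}$, $|\theta(t)|$ and $|J(t)^{-1}|$, and a lower bound for $\theta(t)^\top\Sigma\theta(t)$. Under $P_0$ the last quantity is positive, because the slope of $\theta_0$ is not zero. On $\mathcal P_\eta$, the functions $\Psi$ and $\partial_\theta\Psi$ are within $O(\eta)$ of their values under $P_0$, uniformly on compact real sets. All these bounds are therefore uniform on $\mathcal P_\eta$ when $\eta$ is small.

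\emph{The lower bound.} Let $\omega^2=12\log n$ and $q(x)=c_1\phi_{1/2}(x)\sin(\omega x)$. Choose $c_1>0$, independently of $n$, so that $|q|\le\eta h\phi_1$. Let $P_1$ be obtained from $P_0$ by adding $q$ to the joint density on $\{y=1\}$. Since $\int q=0$, we have $P_1\in\mathcal P_\eta$. By \eqref{conv}, the two laws of the sample are at distance at most $c_1ne^{-\omega^2/6}\to0$.

Under $P_1$, the first coordinate of $\Psi\{0,(0,1)^\top\}$ equals $-\int(h-1/2)q$. Its absolute value is
\[
\frac{c_1}2\int_0^\infty\frac{e^{-(u-\omega)^2/4}-e^{-(u+\omega)^2/4}}{\sinh(\pi u)}\,du\ge ce^{-\pi\omega},
\]
as is seen by keeping only $u\in[\omega,\omega+1]$. The map $\Psi(0,\cdot)$ is Lipschitz, uniformly over $\mathcal P_\eta$. The targets under $P_0$ and $P_1$ thus differ by at least $ce^{-\pi\omega}$, and the two-point bound proves (ii).
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

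Aitken, A.~C. (1926). On Bernoulli's numerical solution of algebraic equations. \emph{Proc. Roy. Soc. Edinburgh} 46, 289--305.

Butucea, C. and Taupin, M.-L. (2008). New $M$-estimators in semi-parametric regression with errors in variables. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 393--421.

Carroll, R.~J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} 83, 1184--1186.

Carroll, R.~J., K\"uchenhoff, H., Lombard, F. and Stefanski, L.~A. (1996). Asymptotics for the SIMEX estimator in nonlinear measurement error models. \emph{J. Amer. Statist. Assoc.} 91, 242--250.

Carroll, R.~J., Maca, J.~D. and Ruppert, D. (1999). Nonparametric regression in the presence of measurement error. \emph{Biometrika} 86, 541--554.

Carroll, R.~J., Ruppert, D., Stefanski, L.~A. and Crainiceanu, C.~M. (2006). \emph{Measurement Error in Nonlinear Models}, 2nd ed. Chapman and Hall/CRC.

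Cook, J.~R. and Stefanski, L.~A. (1994). Simulation-extrapolation estimation in parametric measurement error models. \emph{J. Amer. Statist. Assoc.} 89, 1314--1328.

Davies, E.~B. (1989). \emph{Heat Kernels and Spectral Theory}. Cambridge University Press.

Demanet, L. and Townsend, A. (2019). Stable extrapolation of analytic functions. \emph{Found. Comput. Math.} 19, 297--331.

Escobar-Bach, M., Maller, R., Van Keilegom, I. and Zhao, M. (2022). Estimation of the cure rate for distributions in the Gumbel maximum domain of attraction under insufficient follow-up. \emph{Biometrika} 109, 243--256.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} 19, 1257--1272.

Hardy, G.~H. (1949). \emph{Divergent Series}. Clarendon Press.

Hausman, J.~A. (1978). Specification tests in econometrics. \emph{Econometrica} 46, 1251--1271.

Kong, F.~H. and Gu, M. (1999). Consistent estimation in Cox proportional hazards model with covariate measurement errors. \emph{Statist. Sinica} 9, 953--969.

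Nakamura, T. (1990). Corrected score function for errors-in-variables models: methodology and application to generalized linear models. \emph{Biometrika} 77, 127--137.

Novick, S.~J. and Stefanski, L.~A. (2002). Corrected score estimation via complex variable simulation extrapolation. \emph{J. Amer. Statist. Assoc.} 97, 472--481.

Shaw, P.~A. and Shepherd, B.~E. (2026). Methods to address measurement error in both outcome and covariates. arXiv:2606.28810.

Staudenmayer, J. and Ruppert, D. (2004). Local polynomial regression and simulation-extrapolation. \emph{J. Roy. Statist. Soc. B} 66, 17--30.

Stefanski, L.~A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 4335--4358.

Stefanski, L.~A. and Carroll, R.~J. (1987). Conditional scores and optimal scores for generalized linear measurement-error models. \emph{Biometrika} 74, 703--716.

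Stefanski, L.~A. and Cook, J.~R. (1995). Simulation-extrapolation: the measurement error jackknife. \emph{J. Amer. Statist. Assoc.} 90, 1247--1256.

Trefethen, L.~N. (2020). Quantifying the ill-conditioning of analytic continuation. \emph{BIT} 60, 901--915.

Xie, P., Escobar-Bach, M. and Van Keilegom, I. (2023). Testing for sufficient follow-up in censored survival data by using extremes. arXiv:2309.00868.

Zygmund, A. (1959). \emph{Trigonometric Series}, 2nd ed., Vol.~I. Cambridge University Press.

\endgroup
\end{document}
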